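\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathscr P}
\newcommand{\DF}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbf L}
\newcommand{\TT}{\mathbf T}
\newcommand{\MM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\hf}{\hat{\mathbf f}}
\newcommand{\grad}{\boldsymbol\nabla}
\newcommand{\sd}{\mathsf d}
\newcommand{\sh}{\mathsf h}
\newcommand{\Cyl}[1]{\widehat{\mathfrak Z}^{#1}_0}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm d}
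\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Dirichlet--Ferguson diffusion]{A short construction\\ of the Dirichlet--Ferguson diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Dello Schiavo's theorem on the Dirichlet--Ferguson diffusion over a closed Riemannian manifold of dimension $d\geq 2$. One eigenfunction argument shows that the generator is essentially self-adjoint and that the form domain is an ordinary Sobolev space in the positions of the atoms. The Rademacher property and the short-time asymptotics then reduce to their finite-dimensional versions, and one cutoff estimate gives both regularity and the martingale problem. We also compute the short-time limit exactly.
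\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We reprove the main theorem of~\cite{DS22}, which constructs a diffusion on the space of probability measures over a manifold from the Wasserstein gradient and the Dirichlet--Ferguson measure. Our proof uses classical analysis on the manifold and the textbook theory of regular Dirichlet forms. It assumes no result of~\cite{DS22}.

Throughout, $(M,\mathsf g)$ is a closed connected Riemannian manifold of dimension $d\geq2$, with distance~$\sd$, volume~$\mathsf m$ and Laplace--Beltrami operator~$\Delta$. The Borel probability measures on~$M$ form a compact metric space $(\PP,W_2)$ under the $L^2$-Wasserstein distance. We write~$\DF$ for the Dirichlet--Ferguson measure on~$\PP$ with intensity~$\mathsf m$, and $\langle\cdot,\cdot\rangle_\mu$ for Otto's metric on the tangent space $T_\mu\PP$. The algebras of cylinder functions $\Cyl\infty\subset\Cyl2$ and the gradient~$\grad$ are recalled in Definition~\ref{d:cyl}.

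\begin{mthm}[Dello Schiavo~\cite{DS22}]
For $u,v\in\Cyl2$ put
\begin{align}
\label{eq:E}
\E(u,v)&:=\frac12\int_\PP\langle\grad u(\mu),\grad v(\mu)\rangle_\mu\diff\DF(\mu),
\\
\label{eq:L}
\LL u(\mu)&:=\frac12\int_M\frac{\Delta^z|_{z=x}\,u\bigl(\mu+\mu\{x\}\delta_z-\mu\{x\}\delta_x\bigr)}{\mu\{x\}^2}\diff\mu(x)
\qquad\text{for $\DF$-a.e.\ $\mu$}.
\end{align}
\begin{enumerate}[$(i)$]
\item The form $(\E,\Cyl\infty)$ is closable on $L^2(\DF)$, and its closure $(\E,\mathscr D(\E))$ is a regular, strongly local, recurrent and conservative Dirichlet form. The operator $(\LL,\Cyl\infty)$ is essentially self-adjoint, and its Friedrichs extension is the generator of~$\E$.

\item Every $W_2$-Lipschitz $u\colon\PP\to\R$ belongs to $\mathscr D(\E)$ and satisfies $\langle\grad u,\grad u\rangle_\mu\leq\Lip[u]^2$ for $\DF$-a.e.~$\mu$.

\item Let $T_t=e^{t\LL}$ be the semigroup of~$\E$, and $p_t(A_1,A_2):=\int_{A_1}T_t\one_{A_2}\diff\DF$ for Borel sets $A_1,A_2\subset\PP$. The following limit exists in $[-\infty,0]$, and
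\[
\lim_{t\downarrow0}t\log p_t(A_1,A_2)\leq-\tfrac12\inf_{\mu_i\in A_i}W_2(\mu_1,\mu_2)^2 .
\]

\item There is a Markov diffusion $\bigl(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},(\eta_t)_{t\geq0},(P_\eta)_{\eta\in\PP}\bigr)$ on~$\PP$, with infinite life-time, properly associated with $(\E,\mathscr D(\E))$.

\item If the law of~$\eta_0$ is absolutely continuous with respect to~$\DF$ and $u\in\Cyl2$, then
\[
M^u_t:=u(\eta_t)-u(\eta_0)-\int_0^t\LL u(\eta_\tau)\diff\tau
\]
is a continuous $(\mathcal F_t)$-martingale, and $[M^u]_t=\int_0^t\langle\grad u(\eta_\tau),\grad u(\eta_\tau)\rangle_{\eta_\tau}\diff\tau$.
\end{enumerate}
\end{mthm}

The semigroup is denoted $e^{-t\LL}$ in~\cite{DS22}. We write $e^{t\LL}$ because $\LL$ is non-positive.

\section{Motivations and main ideas}

A $\DF$-distributed measure has the form $\sum_is_i\delta_{x_i}$. Given the masses $s_1>s_2>\cdots$, the positions~$x_i$ are independent and uniformly distributed, and $\LL=\frac12\sum_is_i^{-1}\Delta_{x_i}$. The difficulty is that the topology of~$\PP$ does not see these coordinates: the masses, and the cylinder functions built from them, are discontinuous on~$\PP$. We proceed in three steps.

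\subsection{The domain}
We begin with the largest natural domain for~$\E$, the space~$\W$ of functions that are weakly differentiable in each~$x_i$ and have finite energy. On~$\W$, closedness, locality and the Rademacher property are inherited from Sobolev spaces on finite-dimensional manifolds. Testing against products of eigenfunctions of~$\Delta$ shows that $(1-\LL)\Cyl\infty$ is dense in~$L^2(\DF)$ (Proposition~\ref{p:range}). This fact yields both $\mathscr D(\E)=\W$ and essential self-adjointness.

\subsection{Regularity and the process}
In a cylinder function, we replace the mass $\mu\{x\}$ by the integral of a tent function of radius~$\eps$ centred at~$x$. The result is $W_2$-Lipschitz and has energy $O(1+\eps^{d-2})$. For $d\geq2$ this is bounded, which suffices for regularity (Lemma~\ref{l:approx}). No other estimate involves the dimension. The approximation converges at \emph{every} point of~$\PP$, so cylinder functions are quasi-continuous, as the martingale problem requires.

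\subsection{Short-time asymptotics}
If $\sh_\tau$ is the heat kernel of~$M$, then $\tau\log\sh_\tau$ is bounded uniformly in $\tau>0$. Since $\sum_is_i=1$, Varadhan's formula passes to the product kernel $\prod_i\sh_{t/s_i}$ by dominated convergence. Together with the Davies--Gaffney argument, this identifies the limit in~$(iii)$ (Theorem~\ref{t:varadhan}).

\section{Comparison with earlier work}

\subsection{Other proofs}
In~\cite{DS22}, closability is derived from a Mecke-type identity for~$\DF$, and regularity from capacity estimates for the diagonal of $M\times M$. The generator and the process are studied through finite-dimensional approximations, generalized Mosco convergence, and a quasi-homeomorphism for the weak atomic topology. The Rademacher property is adapted from~\cite{DS20}, and~$(iii)$ rests on the theorem of M.~Hino and J.~A.~Ram\'irez~\cite{HR03}.

Dello Schiavo later treated general mass distributions and ambient spaces in~\cite{DS24}, using infinite tensor products of semigroups and the weak atomic topology. There the form is identified with a Cheeger energy through the density theorem of M.~Fornasier, G.~Savar\'e and G.~E.~Sodini~\cite{FSS23}, which offers another route to~$(ii)$. It is also shown there that the inequality in~$(iii)$ cannot be reversed. F.~Delarue, M.~Martini and Sodini~\cite{DMS25} build on these works to solve equations driven by~$\LL$ over the torus. For related generators with moving masses, Dello Schiavo and Sodini~\cite{DSS26} prove essential self-adjointness by exhibiting a class of test functions invariant under the semigroup. None of these tools is needed below.

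\subsection{Borrowed ideas}
The coordinates and the product heat kernel are those of~\cite{DS22}, and such kernels were studied by A.~Bendikov and L.~Saloff-Coste~\cite{BSC97}. Two further devices come from~\cite{DS22}: singling out an atom by a bump function of its mass, and smearing $\mu\{x\}$ with a kernel, chosen there from a capacity-minimizing sequence. Deducing quasi-continuity from bounded energy and pointwise convergence is a known technique; M.~R\"ockner and B.~Schmuland~\cite{RS98} use it to exclude collisions on configuration spaces when $d\geq2$. The upper bound in Theorem~\ref{t:varadhan} follows the method of M.~P.~Gaffney and E.~B.~Davies~\cite{Dav92}.

\section{Product spaces and the reference measure}

\subsection{The manifold}
Let $\nu:=\mathsf m/\mathsf m(M)$. Fix an orthonormal basis $\phi_0=1,\phi_1,\dots$ of $L^2(\nu)$ consisting of smooth functions with $\frac12\Delta\phi_k=-\lambda_k\phi_k$, $\lambda_k\geq0$. The kernel $\sh_\tau$ of $e^{\tau\Delta/2}$ with respect to~$\nu$ is continuous and strictly positive on $(0,\infty)\times M^2$, and tends to~$1$ uniformly and exponentially fast as $\tau\to\infty$. Varadhan's formula \cite[Thm.~5.2.1]{Hsu02} states that $\tau\log\sh_\tau\to-\frac12\sd^2$ uniformly on~$M^2$ as $\tau\downarrow0$. Consequently,
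\begin{equation}\label{eq:K}
K:=\sup_{\tau>0}\ \sup_{x,y\in M}\ \bigl|\tau\log\sh_\tau(x,y)\bigr|<\infty .
\end{equation}

\subsection{Masses and positions}
Let $\TT$ be the set of sequences $\bs=(s_i)_{i\geq1}$ with $s_1>s_2>\dots>0$ and $\sum_is_i=1$. Let $\MM:=M^\N$ and $\bnu:=\nu^{\otimes\N}$, and set
\[
\Phi(\bs,\bx):=\sum_is_i\delta_{x_i},
\qquad
\sd_\bs(\bx,\by)^2:=\sum_is_i\,\sd(x_i,y_i)^2 .
\]
Each $\sd_\bs$ metrizes the product topology of~$\MM$. The coupling $\sum_is_i\delta_{(x_i,y_i)}$ gives
\begin{equation}\label{eq:coupling}
W_2\bigl(\Phi(\bs,\bx),\Phi(\bs,\by)\bigr)\leq\sd_\bs(\bx,\by).
\end{equation}
For a finitely supported sequence $\bk=(k_i)_{i\geq1}$ of non-negative integers, put
\[
e_\bk(\bx):=\prod_i\phi_{k_i}(x_i),
\qquad
\lambda_\bk(\bs):=\sum_i\lambda_{k_i}/s_i .
\]
The functions~$e_\bk$ form an orthonormal basis of $L^2(\bnu)$.

\subsection{The Dirichlet--Ferguson measure}\label{ss:DF}
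We use the two classical descriptions of~$\DF$; see \cite[\S\S3--4]{Fer73} and~\cite{Kin75}.

First, $\DF=\Phi_\sharp\bP$, where $\bP:=\Pi\otimes\bnu$ and $\Pi$ is the Poisson--Dirichlet law on~$\TT$ with parameter $\mathsf m(M)$. The Borel map~$\Phi$ is injective on the set of full measure where the~$x_i$ are distinct, so it has a Borel inverse there by the Lusin--Souslin theorem. We therefore identify $L^2(\DF)$ with $L^2(\bP)$, writing $u(\bs,\bx)$ for $u(\Phi(\bs,\bx))$.

Second, for a Borel partition $B_1,\dots,B_n$ of~$M$ into sets of positive volume, the vector $(\eta B_j)_j$ has under~$\DF$ the Dirichlet law with parameters $(\mathsf mB_j)_j$. This law has full support in the simplex. For each $\eps>0$ we may take the~$B_j$ of diameter at most~$\eps$, and then
\[
W_2(\eta,\mu)^2\leq\eps^2+(\diam M)^2\sum_j|\eta B_j-\mu B_j| .
\]
Hence $\DF$ has full support in~$\PP$.

\section{The Dirichlet form}

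\subsection{Cylinder functions}
The tangent space $T_\mu\PP$ is the closure of $\{\nabla f:f\in C^\infty(M)\}$ in $L^2(\mu;TM)$, and $\langle\cdot,\cdot\rangle_\mu$ is the scalar product of the latter space. For purely atomic~$\mu$ the two spaces coincide. Indeed, a vector field supported at one point is a bounded pointwise limit of gradients supported in shrinking balls.

\begin{defs}\label{d:cyl}
For bounded Borel $\hat f\colon M\times[0,1]\to\R$ let
\[
\hat f^\star(\mu):=\int_M\hat f(x,\mu\{x\})\diff\mu(x).
\]
For $m\in\{2,\infty\}$, the algebra $\Cyl m$ consists of the functions $u=F\circ\hf^\star=F(\hat f_1^\star,\dots,\hat f_N^\star)$, where $F\in C^m_b(\R^N)$ and the $\hat f_j\in C^m(M\times[0,1])$ vanish on $M\times[0,\delta]$ for some $\delta>0$. The gradient of~$u$ is
\[
\grad u(\mu)(x):=\sum_j\partial_jF\bigl(\hf^\star(\mu)\bigr)\,\nabla\hat f_j(x,\mu\{x\}).
\]
\end{defs}

The functions $\hat f^\star$ are Borel, since $(\mu,x)\mapsto\mu\{x\}$ is upper semicontinuous. They are bounded, so any $F\in C^m(\R^N)$ may be used. When the~$x_i$ are distinct,
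\begin{equation}\label{eq:coord}
u(\bs,\bx)=F\Bigl(\sum_is_i\,\hf(x_i,s_i)\Bigr),
\end{equation}
and we take the right-hand side as the representative of~$u$ on all of $\TT\times\MM$.

Call a Borel function~$u$ on $\TT\times\MM$ \emph{tame} if, for some $\delta>0$, each $u(\bs,\cdot)$ is a $C^2$ function of only those~$x_i$ for which $s_i\geq\delta$, with $C^2$ norm bounded uniformly in~$\bs$. There are at most $1/\delta$ such variables. By~\eqref{eq:coord}, every $u\in\Cyl2$ is tame. Writing $\nabla_i,\Delta_i$ for differentiation in~$x_i$, we have at $\mu=\Phi(\bs,\bx)$
\begin{gather}
\label{eq:grad}
\grad u(\mu)(x_i)=s_i^{-1}\nabla_iu,
\qquad
|\grad u|^2:=\langle\grad u,\grad u\rangle_\mu=\sum_is_i^{-1}|\nabla_iu|^2,
\\
\label{eq:Lcoord}
\LL u=\tfrac12\sum_is_i^{-1}\Delta_iu .
\end{gather}
Here~\eqref{eq:L} is read in the natural way. The function of~$z$ appearing there agrees with the $C^2$ function given by~\eqref{eq:coord} except at the countably many other atoms, and $\Delta^z$ acts on this $C^2$ version. Expanding~\eqref{eq:Lcoord}, with $r$ denoting the variable in $[0,1]$, gives
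\begin{equation}\label{eq:Lexp}
2\LL u=\sum_{j,l}(\partial_j\partial_lF\circ\hf^\star)\,\langle\nabla\hat f_j,\nabla\hat f_l\rangle^\star+\sum_j(\partial_jF\circ\hf^\star)\,(r^{-1}\Delta\hat f_j)^\star .
\end{equation}
This defines $\LL u$ as a bounded Borel function on all of~$\PP$, and shows that $\LL\Cyl\infty\subset\Cyl\infty$. For any tame~$u$, we define $\LL u$ by~\eqref{eq:Lcoord}.

\subsection{Domain and generator}
We now regard $\nabla_i$ as a closed operator on $L^2(\bP)$. Its domain consists of the square-integrable $W^{1,2}(M)$-valued functions of $(\bs,(x_j)_{j\neq i})$.

\begin{defs}
Let $\W$ be the space of those $u\in L^2(\bP)$ which lie in the domain of every~$\nabla_i$ and satisfy $\int\sum_is_i^{-1}|\nabla_iu|^2\diff\bP<\infty$. We extend $\grad$ and~$\E$ to~$\W$ by~\eqref{eq:grad} and~\eqref{eq:E}, and give~$\W$ the scalar product $\E_1:=\E+\langle\cdot,\cdot\rangle_{L^2}$.
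\end{defs}

\begin{lem}\label{l:W}
The form $(\E,\W)$ is closed, Markovian and strongly local. Every tame~$u$ belongs to~$\W$, and
\begin{equation}\label{eq:ibp}
\E(u,v)=-\int v\,\LL u\diff\bP,\qquad v\in\W .
\end{equation}
\end{lem}

\begin{proof}
If $(u_n)$ is Cauchy in~$\W$, then $u_n\to u$ in~$L^2$, and $(\nabla_iu_n)_i$ converges to some $(V_i)_i$ in the $L^2$ space with weights~$s_i^{-1}$. These weights exceed~$1$ and $\nabla_i$ is closed, so $V_i=\nabla_iu$. Thus $u_n\to u$ in~$\W$.

The usual rules in $W^{1,2}(M)$, applied in each variable, show that $|\grad(0\vee u\wedge1)|\leq|\grad u|$ and that $\grad u=0$ a.e.\ on each level set of~$u$. The first fact is the Markov property. By the second, $\langle\grad u,\grad v\rangle=0$ a.e.\ whenever $v$ is constant on a neighbourhood of the support of~$u$ in~$\PP$, which is strong locality.

For tame~$u$, the sums in \eqref{eq:grad} and~\eqref{eq:Lcoord} have boundedly many terms, all bounded. Green's formula on~$M$ in each variable gives~\eqref{eq:ibp}.
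\end{proof}

\begin{prop}\label{p:range}
The space $(1-\LL)\Cyl\infty$ is dense in $L^2(\bP)$.
\end{prop}

\begin{proof}
Let $v\in L^2(\bP)$ be orthogonal to this space.

\emph{Fixing the masses.} Let $\mathcal A\subset\Cyl\infty$ be the unital algebra generated by the functions $(1\otimes\varrho)^\star=\sum_is_i\varrho(s_i)$ with $\varrho\in C_c^\infty((0,1])$. It generates the Borel $\sigma$-algebra of~$\TT$. Indeed, letting $r\varrho(r)$ increase to $\one_{(c,1]}(r)$ recovers the number $\#\{i:s_i>c\}$, and this number is at least~$n$ exactly when $s_n>c$.

For $a\in\mathcal A$ and $u\in\Cyl\infty$ we have $\LL(au)=a\LL u$, so $\int a\,v\,(1-\LL)u\diff\bP=0$. By the monotone class theorem,
\begin{equation}\label{eq:fibre}
\int_\MM v(\bs,\cdot)\,(1-\LL)u(\bs,\cdot)\diff\bnu=0\qquad\text{for $\Pi$-a.e.\ $\bs$}.
\end{equation}

\emph{Testing with eigenfunctions.} For each open interval~$J$ with rational endpoints in $(0,1)$, fix a smooth~$\varrho_J$ that is positive on~$J$ and zero elsewhere. There are countably many functions
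\[
u=\prod_{i=1}^n(\phi_{k_i}\otimes\varrho_{J_i})^\star\in\Cyl\infty .
\]
So, for $\Pi$-a.e.~$\bs$, we have $v(\bs,\cdot)\in L^2(\bnu)$ and~\eqref{eq:fibre} holds for all of them. Fix such an~$\bs$, and any~$\bk$, say with $k_i=0$ for $i>n$. Choose~$J_i$ containing~$s_i$ and no other mass. Then $u(\bs,\cdot)$ is a positive multiple of~$e_\bk$, and~\eqref{eq:fibre} becomes
\[
\bigl(1+\lambda_\bk(\bs)\bigr)\int_\MM v(\bs,\cdot)\,e_\bk\diff\bnu=0 .
\]
As $\bk$ is arbitrary, $v(\bs,\cdot)=0$.
\end{proof}

\begin{thm}\label{t:form}
The form $(\E,\Cyl\infty)$ is closable with closure $(\E,\W)$, a strongly local, recurrent and conservative Dirichlet form. Its generator acts as~$\LL$ on tame functions and is the Friedrichs extension of $(\LL,\Cyl\infty)$, which is essentially self-adjoint.
\end{thm}

\begin{proof}
The space $\Cyl\infty$ contains $(1-\LL)\Cyl\infty$, hence is dense in~$L^2$. If $v\in\W$ is $\E_1$-orthogonal to $\Cyl\infty$, then by~\eqref{eq:ibp} it is $L^2$-orthogonal to $(1-\LL)\Cyl\infty$, so $v=0$. Thus $\Cyl\infty$ is dense in~$\W$. By Lemma~\ref{l:W}, the closure is $(\E,\W)$ and is a strongly local Dirichlet form. It is recurrent and conservative because $1\in\W$ and $\E(1,1)=0$ \cite[Thm.~1.6.3]{FOT11}.

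The statements on the generator follow from~\eqref{eq:ibp} and the definition of the Friedrichs extension. Finally, $1-\LL$ is symmetric on $\Cyl\infty$, is bounded below by~$1$, and has dense range. Such an operator is essentially self-adjoint \cite[Thm.~X.26]{RS75}.
\end{proof}

\subsection{The Rademacher property}

\begin{prop}\label{p:rad}
Let $u$ be a bounded Borel function on $\TT\times\MM$ such that each $u(\bs,\cdot)$ is $C$-Lipschitz for~$\sd_\bs$. Then $u\in\W$ and $|\grad u|\leq C$ a.e. This applies to every $W_2$-Lipschitz function on~$\PP$, with $C=\Lip[u]$.
\end{prop}

\begin{proof}
Fix $\bs$, $n$ and $(x_i)_{i>n}$. Then $u$ is a $C$-Lipschitz function on the closed Riemannian manifold $(M^n,s_1\mathsf g\oplus\dots\oplus s_n\mathsf g)$. It is therefore weakly differentiable there, and its squared gradient $\sum_{i\leq n}s_i^{-1}|\nabla_iu|^2$ is at most~$C^2$ a.e. Now let $n\to\infty$. The last assertion follows from~\eqref{eq:coupling}.
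\end{proof}

\begin{rem}
For $W_2$-Lipschitz~$u$, the weak gradient is also a pointwise derivative. By the classical Rademacher theorem, at a.e.\ $\mu=\Phi(\bs,\bx)$ the function~$u$ is differentiable in $(x_1,\dots,x_n)$ for every~$n$. Let $\chi^t$ be the flow of a smooth vector field~$w$. Keeping the atoms with $i>n$ at rest changes $u(\chi^t_\sharp\mu)$ by at most $\Lip[u]\,\|w\|_\infty|t|\,(\sum_{i>n}s_i)^{1/2}$. Dividing by~$t$ and letting $t\to0$, then $n\to\infty$, gives $\frac{\mathrm d}{\mathrm dt}\big|_{t=0}u(\chi^t_\sharp\mu)=\langle\grad u(\mu),w\rangle_\mu$.
\end{rem}

\subsection{Regularity}

\begin{lem}\label{l:approx}
For each $u\in\Cyl2$ there are $W_2$-Lipschitz functions~$v_n$ converging to~$u$ both in~$\W$ and at every point of~$\PP$.
\end{lem}

\begin{proof}
Let $u=F\circ\hf^\star$. Constants~$C$ below depend only on $F$, $\hf$ and~$M$. For $0<\eps\leq1$ put
\begin{gather*}
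\kappa_\eps(x,y):=\bigl(1-\sd(x,y)/\eps\bigr)_+,
\qquad
\mu^\eps(x):=\int_M\kappa_\eps(x,y)\diff\mu(y)\in[0,1],
\\
u_\eps(\mu):=F\Bigl(\int_M\hf\bigl(x,\mu^\eps(x)\bigr)\diff\mu(x)\Bigr).
\end{gather*}
As $\eps\downarrow0$ we have $\mu^\eps(x)\to\mu\{x\}$ for all $\mu$ and~$x$, so $u_\eps\to u$ everywhere on~$\PP$. Moreover,
\[
|\mu^\eps(x)-\eta^\eps(y)|\leq\eps^{-1}\bigl(\sd(x,y)+W_2(\mu,\eta)\bigr).
\]
Since $F$ and~$\hf$ are Lipschitz, integration against an optimal coupling of $\mu$ and~$\eta$ shows that $u_\eps$ is $W_2$-Lipschitz. In particular $u_\eps\in\W$, by Proposition~\ref{p:rad}.

To bound the energy, write
\[
u_\eps(\bs,\bx)=F\Bigl(\sum_js_j\,\hf\Bigl(x_j,\ s_j+\sum_{l\neq j}s_l\,\kappa_\eps(x_j,x_l)\Bigr)\Bigr),
\qquad
\sigma_i:=\sum_{j\neq i}s_j\one_{\{\sd(x_i,x_j)<2\eps\}} .
\]
Move $x_i$ by a distance $\ell<\eps$. For $j\neq i$, the value $\kappa_\eps(x_i,x_j)$ changes by at most $\ell/\eps$, and it stays zero unless $\sd(x_i,x_j)<2\eps$. Hence the term $j=i$ of the outer sum changes by at most $Cs_i\ell(1+\sigma_i/\eps)$, and all other terms together by at most $Cs_i\ell\sigma_i/\eps$. It follows that
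\[
|\nabla_iu_\eps|\leq Cs_i(1+\sigma_i/\eps)\qquad\text{a.e.}
\]
Now $\sigma_i^2\leq\sigma_i$, and $\int\sigma_i\diff\bnu\leq\sup_x\nu(B_{2\eps}(x))\leq C\eps^d$ for every~$\bs$. Therefore
\[
\E(u_\eps,u_\eps)\leq C\int\sum_is_i\bigl(1+\eps^{-2}\sigma_i\bigr)\diff\bP\leq C\bigl(1+\eps^{d-2}\bigr).
\]

Since $d\geq2$, the sequence $(u_{1/n})_n$ is bounded in the Hilbert space~$\W$. By the Banach--Saks theorem, the Ces\`aro means~$v_n$ of a subsequence converge in~$\W$. They are Lipschitz and converge to~$u$ everywhere, so their limit in~$\W$ is~$u$.
\end{proof}

\begin{cor}\label{c:reg}
The Dirichlet form $(\E,\W)$ is regular on $(\PP,W_2)$.
\end{cor}

\begin{proof}
The space~$\PP$ is compact, and $\DF$ has full support by~\S\ref{ss:DF}. Lipschitz functions are uniformly dense in $C(\PP)$. They belong to~$\W$ by Proposition~\ref{p:rad}, and are dense in it by Lemma~\ref{l:approx} and Theorem~\ref{t:form}.
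\end{proof}

\section{The associated process}

\subsection{Existence and the martingale problem}
We use the three general facts \ref{f:process}--\ref{f:paths} stated in the Appendix.

\begin{thm}\label{t:process}
Assertions $(iv)$ and $(v)$ of the Main Theorem hold.
\end{thm}

\begin{proof}
Assertion~$(iv)$ follows from Theorem~\ref{t:form}, Corollary~\ref{c:reg} and~\ref{f:process}.

Let $u\in\Cyl2$, and let the law of~$\eta_0$ be absolutely continuous with respect to~$\DF$. By Lemma~\ref{l:approx} and~\ref{f:qc}, the function~$u$ itself is quasi-continuous. Hence $M^u$ has a.s.\ continuous paths by~\ref{f:paths}. It is bounded on bounded time intervals.

By Theorem~\ref{t:form}, $T_tu-u=\int_0^tT_\tau\LL u\diff\tau$ in $L^2(\DF)$. This says that $g_t(\eta):=E_\eta[M^u_t]$ vanishes for $\DF$-a.e.~$\eta$. Since $\DF$ is invariant, the law of each~$\eta_\tau$ is absolutely continuous, and the Markov property gives
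\[
E\bigl[M^u_{\tau+t}-M^u_\tau\,\big|\,\mathcal F_\tau\bigr]=g_t(\eta_\tau)=0\qquad\text{a.s.}
\]
Thus $M^u$ is a continuous martingale. So is $M^{u^2}$, because $u^2\in\Cyl2$. It\^o's formula for $u(\eta_t)^2$ yields
\[
[M^u]_t-\int_0^t\bigl(\LL(u^2)-2u\LL u\bigr)(\eta_\tau)\diff\tau=M^{u^2}_t-2\int_0^tu(\eta_\tau)\diff M^u_\tau .
\]
The left-hand side has finite variation and the right-hand side is a continuous martingale starting at~$0$, so both vanish. Finally, $\LL(u^2)-2u\LL u=|\grad u|^2$ by~\eqref{eq:Lexp}.
\end{proof}

\subsection{The heat kernel}
For $t>0$ define
\[
G_t(\bs,\bx,\by):=t\sum_i\log\sh_{t/s_i}(x_i,y_i)=\sum_is_i\cdot\frac t{s_i}\log\sh_{t/s_i}(x_i,y_i).
\]
By~\eqref{eq:K}, the $i$-th term is at most $Ks_i$ in absolute value. Varadhan's formula and dominated convergence therefore give
\begin{equation}\label{eq:G}
|G_t|\leq K,
\qquad
\lim_{t\downarrow0}G_t(\bs,\bx,\by)=-\tfrac12\sd_\bs(\bx,\by)^2 .
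\end{equation}

\begin{prop}\label{p:kernel}
For $u\in L^2(\bP)$ and $t>0$,
\[
T_tu(\bs,\bx)=\int_\MM e^{G_t(\bs,\bx,\by)/t}\,u(\bs,\by)\diff\bnu(\by)\qquad\text{a.e.}
\]
\end{prop}

\begin{proof}
Both sides are bounded operators on $L^2(\bP)$. It suffices to compare them on $u=a(\bs)e_\bk(\bx)$, where $k_i=0$ for $i>n$ and $a$ is a bounded Borel function vanishing on $\{s_n<\delta\}$ for some $\delta>0$, since such functions span a dense subspace.

The product $e^{G_t/t}=\prod_i\sh_{t/s_i}(x_i,y_i)$ converges boundedly. Integrating one factor at a time, we find that the right-hand side equals $u_t:=e^{-t\lambda_\bk(\bs)}u$. The function~$\lambda_\bk$ is bounded where $a\neq0$, so $t\mapsto u_t$ is continuously differentiable in~$L^2$. Each~$u_t$ is tame, and $\partial_tu_t=-\lambda_\bk u_t=\LL u_t$. By Theorem~\ref{t:form}, $u_t=T_tu$.
\end{proof}

Thus, as in~\cite{DS22}, $T_t$ is the semigroup of a system with constant masses~$s_i$ whose positions are independent Brownian motions run at speeds $1/s_i$.

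\subsection{Short-time asymptotics}
Given Borel sets $A_1,A_2\subset\PP$, put $\bQ:=\Pi\otimes\bnu\otimes\bnu$ and
\[
S:=\bigl\{(\bs,\bx,\by):\Phi(\bs,\bx)\in A_1,\ \Phi(\bs,\by)\in A_2\bigr\},
\qquad
R:=\bQ\text{-}\essinf_S\sd_\bs(\bx,\by).
\]
An essential infimum over a null set is~$+\infty$. By~\eqref{eq:coupling},
\begin{equation}\label{eq:R}
R\geq\inf_{\mu_i\in A_i}W_2(\mu_1,\mu_2).
\end{equation}

\begin{thm}\label{t:varadhan}
We have $p_t(A_1,A_2)\leq e^{-R^2/(2t)}$ for every $t>0$, and
\[
\lim_{t\downarrow0}t\log p_t(A_1,A_2)=-\tfrac12R^2 .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{p:kernel}, $p_t:=p_t(A_1,A_2)=\int_Se^{G_t/t}\diff\bQ$. If $\bQ S=0$, then $p_t=0$ and $R=\infty$, and both claims hold. Assume $\bQ S>0$, so that $R<\infty$.

\emph{Lower bound.} For $R'>R$, the set $S':=S\cap\{\sd_\bs(\bx,\by)<R'\}$ has positive measure. By Jensen's inequality,
\[
t\log p_t\geq t\log\bQ S'+\frac1{\bQ S'}\int_{S'}G_t\diff\bQ .
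\]
Hence $\liminf_{t\downarrow0}t\log p_t\geq-\frac12R'^2$ by~\eqref{eq:G}. Now let $R'\downarrow R$.

\emph{Upper bound.} Let $A_2^\bs:=\{\by:\Phi(\bs,\by)\in A_2\}$ and
\[
\psi(\bs,\bx):=R\wedge\Bigl(\bnu\text{-}\essinf_{\by\in A_2^\bs}\sd_\bs(\bx,\by)\Bigr).
\]
By Fubini's theorem, $\psi$ is Borel and equals~$R$ a.e.\ on~$A_1$. It vanishes a.e.\ on~$A_2$, because $\psi(\bs,\cdot)=0$ on the support of the measure $\one_{A_2^\bs}\bnu$. Each $\psi(\bs,\cdot)$ is $1$-Lipschitz for~$\sd_\bs$, so $\psi\in\W$ and $|\grad\psi|\leq1$ by Proposition~\ref{p:rad}.

For $\alpha\geq0$ put $f_t:=T_t\one_{A_2}$ and $I(t):=\int e^{2\alpha\psi}f_t^2\diff\bP$. Then $I$ is continuous and $I(0)\leq1$. For $t>0$, both $f_t$ and $e^{2\alpha\psi}f_t$ lie in~$\W$, and
\[
I'(t)=-2\E\bigl(f_t,e^{2\alpha\psi}f_t\bigr)
=-\int e^{2\alpha\psi}\bigl(|\grad f_t|^2+2\alpha f_t\langle\grad f_t,\grad\psi\rangle\bigr)\diff\bP
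\leq\alpha^2I(t).
\]
Thus $I(t)\leq e^{\alpha^2t}$. By the Cauchy--Schwarz inequality, $p_t\leq e^{-\alpha R}I(t)^{1/2}\leq e^{-\alpha R+\alpha^2t/2}$. Take $\alpha=R/t$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assertion~$(i)$ is Theorem~\ref{t:form} together with Corollary~\ref{c:reg}. Since $\mathscr D(\E)=\W$, assertion~$(ii)$ is Proposition~\ref{p:rad}. Assertion~$(iii)$ follows from Theorem~\ref{t:varadhan} and~\eqref{eq:R}. Assertions $(iv)$ and~$(v)$ are Theorem~\ref{t:process}.
\end{proof}

\section{Appendix}

We record the general facts used in Theorem~\ref{t:process}. Let $X$ be a compact metric space with a fully supported Borel probability measure~$\mathsf n$, and consider a regular, strongly local, conservative Dirichlet form on $L^2(X,\mathsf n)$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:process} The form is properly associated with a Hunt process $(X_t)_{t\geq0}$ on~$X$ having continuous paths and infinite life-time \cite[Thms.~7.2.1, 4.2.3, 4.5.3]{FOT11}. (Strong locality excludes killing inside~$X$, and on a compact space the process has no other way to die.)

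\item\label{f:qc} If a sequence of continuous functions in the form domain converges in the form norm, then a subsequence converges quasi-everywhere to a quasi-continuous function \cite[Thm.~2.1.4]{FOT11}. In particular, if the sequence also converges at every point, then its pointwise limit is quasi-continuous.

\item\label{f:paths} If $u$ is Borel and quasi-continuous, then $t\mapsto u(X_t)$ is $P_x$-a.s.\ continuous on $[0,\infty)$ for quasi-every~$x$, and hence for $\mathsf n$-a.e.~$x$ \cite[Thm.~4.2.2]{FOT11}.
\end{enumerate}

\end{document}
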